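\documentclass[hidelinks]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\usepackage{enumitem}
\usepackage[left=2cm,top=2cm,right=2cm,bottom=2cm]{geometry}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newenvironment{dem}{\noindent \textit{Proof:} }{\quad \hfill $\square$}

\newcommand{\Sy}{{\mathfrak S}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\Ex}{{\textstyle\bigwedge}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}
\large

\title{On the syzygies of the quadratic Veronese embedding \\ in characteristic two}
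\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which multigraded Betti numbers of the quadratic Veronese embedding
are nonzero in characteristic two, for projective spaces of all dimensions.
The answer is given by simple inequalities and is the same as in characteristic zero,
in contrast to what happens in characteristics three and five.
In particular, property $N_5$ holds in characteristic two, and every finite homology
group of a bounded degree graph complex with loops has odd order.
The proof uses Jucys-Murphy elements and the $2$-blocks of the Schur algebras.
\end{abstract}

\section{Introduction}

The subject of this paper is the minimal free resolution of the second Veronese ring,
or equivalently of the ideal of $2\times 2$ minors of a generic symmetric matrix.

\medskip
Let $V$ be a vector space with basis $x_1,\ldots,x_N$ over a field $\Bbbk$.
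The symmetric algebra $S(V)$ is a module over the polynomial ring $S(S^2V)$,
and its even part is the second Veronese ring.
For $\ba=(a_1,\ldots,a_N)\in\N^N$ of total degree $n=2k+q$ we put
\begin{equation}\label{tor}
H^q_{\ba}:=\Tor_k^{S(S^2V)}(S(V),\Bbbk)_{\ba},
\end{equation}
and we put $H^q_{\ba}:=0$ if $n-q$ is odd. The dimensions of these spaces are the
{\it multigraded Betti numbers}. Those with $q=2j$ make up the $j$'th row of the
Betti table of the Veronese ring.

\medskip
In characteristic zero they have been known since the work of J\'ozefiak, Pragacz and Weyman,
see \cite{JPW}, \cite{JW} and \cite{RR}. They are weight multiplicities of Schur functors
of self-conjugate partitions with Durfee square of side $q$, and hence they vanish
for $n<q^2$. For $q=4$ this is the reason that the resolution is linear for five steps,
which is Green and Lazarsfeld's {\it property $N_5$}.

\medskip
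In positive characteristic even the positions of the nonzero Betti numbers may change.
By a result of Bouc, \cite{Bo}, we have $H^4_{(1^{10})}\neq0$ in characteristic three,
and Andersen found in \cite{An} that $H^4_{(2^7)}\neq0$ in characteristic five.
In both cases $N_5$ fails. Jonsson's computer calculations in \cite{J2} show that
the Betti numbers also change in characteristics $7$, $11$ and $13$.
General questions about the dependence of Veronese Betti tables on the characteristic are
raised by Booms, Erman and Yang in section 7 of \cite{BEY}.

\medskip
We here solve the nonvanishing problem in characteristic two, for all $N$ and all multidegrees.
Let $\mu$ be the partition obtained by sorting $\ba$ and let $\mu'$ be its conjugate.
Our main result, Theorem \ref{main}, says that $H^q_{\ba}\neq0$ in characteristic two if and only if
\begin{equation}\label{criterion}
q\equiv n \!\!\pmod 2, \qquad \mu\unlhd\mu' \qquad\mbox{and}\qquad \sum_{l=1}^N|a_l-q|\le q(N-q),
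\end{equation}
and that this is also the condition in characteristic zero.
Thus the Betti tables in the two characteristics have the same shape.
The Theorem concerns the positions of the nonzero Betti numbers; we do not claim that their values agree.

\medskip
There is a topological side to the problem. As observed by Reiner and Roberts in \cite{RR},
the spaces \eqref{tor} are the homology groups of the simplicial complex of graphs, with loops allowed,
whose vertex degrees are bounded by $\ba$. For $\ba=(1^n)$ this is the {\it matching complex}.
It follows from our Theorem that a finite integral homology group of any of these complexes has odd order.

\medskip
To our knowledge, the published vanishing bounds that apply in characteristic two, for arbitrary $N$, are linear in $q$.
Property $N_2$ holds over any field, see \cite{Ku} and \cite{BCR}.
For the single multidegree $(1^n)$ there is vanishing over any field when $n\le 3q-3$, by \cite{BLVZ} and \cite{Bo}.
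The result closest to ours is Jonsson's improvement of this to $n\le 5q-8$ outside characteristic three, see \cite{J1}.
Note that in characteristic two the general multidegree cannot be recovered from $(1^n)$ by averaging.
Indeed, many simple $GL(V)$-modules, for example the Frobenius twists, have no squarefree weights.

\medskip
Our method is to pass to characters while remembering that composition multiplicities are nonnegative.
We split a restriction sequence for the Koszul homology according to the eigenvalues of a
Jucys-Murphy element. This gives linear equations for the characters of the homology,
and from these we obtain a symmetry between different $2$-blocks.
The symmetry carries a hypothetical syzygy with $n<q^2$ into blocks with arbitrarily large core,
where it can be excluded by a parity argument.
The strategy of moving to blocks with large core is familiar from the work of Chuang, Kessar and Rouquier
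on Brou\'e's conjecture, see \cite{CK} and \cite{CR}.

\medskip
The paper is organized as follows.
In section \ref{basic} we collect what we need on $2$-cores, polynomial functors and the Koszul complex.
In section \ref{identities} we prove the equations for the characters.
In section \ref{levels} we introduce the level of a symmetric function and show how it changes when nodes are added.
In section \ref{large} we treat the blocks with large core, and in section \ref{general}
we reduce all other blocks to these, which gives the bound $q^2\le n$.
In section \ref{multi} we refine this bound to the criterion \eqref{criterion} and give the applications
to Betti tables, graph complexes and free two-step nilpotent Lie algebras.

\section{Basic notation and known results}\label{basic}
We here fix our notation and state the results from the literature on which the proofs depend.

\medskip
For a partition $\lambda$ we denote by $\lambda'$ its conjugate and by ${\rm rk}(\lambda)$ the side of its
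Durfee square. The dominance order is written $\unlhd$.
Let $\Lambda=\bigoplus_n\Lambda_n$ be the ring of symmetric functions over $\R$, with the usual
elements $s_\lambda$, $h_t$, $e_t$, $p_t$ and with the inner product $\langle\cdot,\cdot\rangle$
for which the $s_\lambda$'s are orthonormal, see \cite{Mac}. The adjoint of multiplication by $f$ is written $f^\perp$.
The inner product extends to a pairing between $\Lambda$ and $\widehat\Lambda:=\prod_n\Lambda_n$.

\medskip
The {\it content} of the node in row $r$ and column $t$ is $t-r$, and its {\it residue} is the element of $\{0,1\}$
congruent to the content modulo $2$. If $\lambda$ has $\beta_0$ nodes of residue $0$ and $\beta_1$ nodes of residue $1$, we set
\begin{equation}\label{cw}
c:=\beta_0-\beta_1,\qquad w:=\beta_0-c^2,\qquad\mbox{so that}\qquad |\lambda|=2c^2-c+2w.
\end{equation}
Then $w$ is the $2$-weight of $\lambda$, and the $2$-core of $\lambda$ is the staircase
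$\kappa_m=(m,m-1,\ldots,1)$, where $m=2c-1$ if $c>0$ and $m=-2c$ if $c\le0$.
The number of partitions with given $c$ and $w$ is the number of pairs of partitions of total size $w$,
see section 2.7 of \cite{JK}.
We call the span of the corresponding $s_\lambda$'s a {\it block} of $\Lambda$, and denote it by $\Lambda_{[c,w]}$
or by $\Lambda(m,w)$. It is zero for $w<0$. We also put
\begin{equation}
\rho(m):=\lceil m/2\rceil=|c|.
\end{equation}

\medskip
For $i\in\{0,1\}$ let $U_i$ be the operator that sends $s_\lambda$ to the sum of the $s_\nu$'s obtained by adding
a node of residue $i$ to $\lambda$, and let $D_i$ be its adjoint. These operators belong to the Fock space representation
of $\widehat{\mathfrak{sl}}_2$, see \cite{LLT}. They satisfy
\begin{equation}\label{comm}
[D_0,U_1]=[D_1,U_0]=0,\qquad [D_i,U_i]=\eta_i,
\end{equation}
where $\eta_0$ and $\eta_1$ act on $\Lambda_{[c,w]}$ by the scalars $1-2c$ and $2c$, and
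$D_i,\eta_i,U_i$ is an $\mathfrak{sl}_2$-triple. The sum of the blocks with a fixed value of $\beta_{1-i}$
is a finite dimensional module for this triple, whose weight spaces are the individual blocks. We call it an {\it $i$-string}.
We set
\begin{equation}
B_i:=U_i-D_i.
\end{equation}
This operator is skew-adjoint. On an $i$-string, $\exp(\frac{\pi}{2}B_i)$ is the action of a quarter turn in $SL_2(\R)$,
and so it maps each weight space bijectively to the opposite one. In other words, we have bijections
\begin{equation}\label{rotation}
\exp(\tfrac{\pi}{2}B_0):\Lambda_{[c,w]}\rightarrow\Lambda_{[1-c,w]},\qquad
\exp(\tfrac{\pi}{2}B_1):\Lambda_{[c,w]}\rightarrow\Lambda_{[-c,w]}.
\end{equation}

\medskip
By a {\it word} we mean a product, possibly empty, of the letters $D_0$ and $D_1$.

\begin{lemma}\label{fock}
Let $m\ge0$, let $j\in\{0,1\}$ be congruent to $m$ modulo $2$ and let $i:=1-j$.
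\begin{enumerate}[label=\alph*)]
\item A word with $t$ letters of each kind maps $\Lambda(m,w)$ to $\Lambda(m,w-t)$.
If $w\le m+1$, then a word with more letters $D_j$ than $D_i$ annihilates $\Lambda(m,w)$.
\item If $m\ge1$ then $\Lambda(m,w)=U_i^m\Lambda(m-1,w)$.
\item If $P\in\Lambda(m,w)$, then $e_t^\perp P$ is a sum of elements $\Omega P'$, where $\Omega$ is a word
of length at most $t$ and $P'\in\Lambda(m,w')$ for some $w'\le w$.
\end{enumerate}
\end{lemma}
\begin{dem}
On $\Lambda(m,w)$ we have $\eta_j=m+1$ and $\eta_i=-m$. By \eqref{cw}, lowering both $\beta_0$ and $\beta_1$ by $t$
keeps $c$ fixed and lowers $w$ by $t$. Lowering $\beta_j$ by a further $u\ge1$ lowers $w$ by $u(m+1+u)\ge m+2$.
This shows $a)$. The two blocks in $b)$ are the weight spaces of weights $-m$ and $m$ of the same $i$-string,
and so $b)$ follows from $\mathfrak{sl}_2$-theory.

\medskip
To show $c)$ we identify $s_\lambda$ with the semi-infinite wedge of the basis vectors indexed by
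$\lambda_1-1,\lambda_2-2,\ldots$, see \cite{KR}. Let $\varepsilon_{y,y'}$ denote the matrix units and put
$D_{t,l}:=\sum_{y\equiv l \,(2)}\varepsilon_{y-t,y}$ for $t\ge1$ and $l\in\{0,1\}$.
These strictly triangular matrices span a Lie algebra that acts on $\Lambda$. We have $D_l=D_{1,l}$, and
$p_t^\perp=D_{t,0}+D_{t,1}$ by the Murnaghan-Nakayama rule. Matrix multiplication gives
\begin{equation}
[D_0,D_1]=D_{2,1}-D_{2,0},\qquad [D_{2,1}-D_{2,0},D_{t,l}]=2(-1)^lD_{t+2,l}\quad\mbox{for $t$ odd}.
\end{equation}
Hence for $t$ odd, $p_t^\perp$ is a linear combination of words of length $t$. For $t$ even, $p_t^\perp$
removes rim hooks with $t/2$ nodes of each residue, and so it maps $\Lambda(m,w)$ to $\Lambda(m,w-t/2)$.
We now get $c)$ by writing $e_t$ as a polynomial in the power sums and applying the even ones first.
\end{dem}

\medskip
We next turn to polynomial functors. The dimensions in \eqref{tor} only depend on the characteristic, and from now on
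$\Bbbk$ is algebraically closed of characteristic two, unless otherwise stated.
Let $\PP_n$ be the category of homogeneous strict polynomial functors of degree $n$ with finite dimensional values.
It is equivalent to the category of finite dimensional modules for the Schur algebra
$\End_{\Sy_n}(V^{\otimes n})$ when $\dim V\ge n$, see \cite{FS}. Since this algebra acts faithfully on $V^{\otimes n}$,
every object of $\PP_n$ is a subquotient of a direct sum of copies of the $n$'th tensor power.
By a {\it functor} we shall mean a sum $M=\bigoplus_nM_n$ with $M_n\in\PP_n$. Its character is written $[M]\in\widehat\Lambda$.
The characters of the simple functors form a basis of $\Lambda$.
By the block theory of the Schur algebra, see \cite{Do}, every functor has a natural decomposition
\begin{equation}\label{blocks}
M=\bigoplus_{c,w}M_{[c,w]}\qquad\mbox{with}\qquad [M_{[c,w]}]\in\Lambda_{[c,w]}.
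\end{equation}
We let $M^{\rm ev}$ and $M^{\rm odd}$ be the sums of the components with $\beta_1$ even and odd, respectively,
and we say that $M$ is {\it even} if $M=M^{\rm ev}$.

\medskip
Let $z$ be the sum of all transpositions in $\Sy_n$, that is the sum of the {\it Jucys-Murphy elements}.
Its action on $V^{\otimes n}$ is a central element of the Schur algebra.
It therefore induces an endomorphism $z_M$ of every functor $M$, and these endomorphisms commute with all morphisms.
On the Weyl functor of $\lambda$ it acts by the sum of the contents of $\lambda$, since this is so over $\Q$, see \cite{Mu},
and hence over $\Z$. This sum is congruent to $\beta_1$, and every simple functor is a quotient of a Weyl functor. Thus
\begin{equation}\label{zparity}
z_M\mbox{ is nilpotent on }M^{\rm ev}\mbox{ and invertible on }M^{\rm odd}.
\end{equation}

\medskip
Let $x$ be a new variable. The part of $M(V\oplus\Bbbk x)$ of degree $t$ in $x$ is a functor of $V$ with character $h_t^\perp[M]$.
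For $t=1$ we denote it by $EM$, and we put $FM(V):=M(V)\otimes V$. These are the exact restriction and induction functors
studied in \cite{HTY}. By Pieri's rule they act on characters by $D_0+D_1$ and $U_0+U_1$. So if $M$ is even, we have
\begin{equation}\label{EF}
[(EM)^{\rm ev}]=D_0[M],\quad [(EM)^{\rm odd}]=D_1[M],\quad [(FM)^{\rm ev}]=U_0[M],\quad [(FM)^{\rm odd}]=U_1[M].
\end{equation}
Let $\tau$ be the interchange of the last two factors of $F^2M=M\otimes V\otimes V$ and let $X:=z_{FM}\otimes1$. Then
\begin{equation}\label{JM}
z_{F^2M}=X+\tau X\tau+\tau-z_M\otimes1\otimes1.
\end{equation}
Indeed, for $M=V^{\otimes n}$ both sides are the sum of the transpositions of $\Sy_{n+2}$,
and the identity is inherited by direct sums and subquotients.

\medskip
We finally introduce the Koszul complex. For $n=2k+q$ we put
\begin{equation}
K^q_n(V):=\Ex^k(S^2V)\otimes S^qV,\qquad K^q:=\bigoplus_nK^q_n,\qquad K:=\bigoplus_qK^q.
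\end{equation}
The differential $d:K^q_n\rightarrow K^{q+2}_n$ is the derivation of the algebra $K$ that moves a quadric from the exterior
factor into the symmetric factor. Its homology functors are written $H^q_n$ and $H^q$, and they are zero for $q<0$.
The space $H^q_{\ba}$ of \eqref{tor} is the $\ba$-weight space of $H^q(V)$. The complex is defined over $\Z$, and
by \cite{JW}, see also \cite{JPW} and \cite{RR}, we have
\begin{equation}\label{charzero}
[H^q]=\sum_{\lambda=\lambda',\ {\rm rk}(\lambda)=q}s_\lambda\qquad\mbox{in characteristic zero}.
\end{equation}

\medskip
The following filtration is used for matching complexes in \cite{Bo} and \cite{J1}.

\begin{lemma}\label{split}
There is a filtration of $H^q(V_1\oplus V_2)$, natural in $V_1$ and $V_2$, whose associated graded object is a subquotient of
\begin{equation}
\bigoplus_{q_1+q_2=q}\Ex(V_1\otimes V_2)\otimes H^{q_1}(V_1)\otimes H^{q_2}(V_2).
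\end{equation}
\end{lemma}
\begin{dem}
We have $K(V_1\oplus V_2)=\Ex(V_1\otimes V_2)\otimes K(V_1)\otimes K(V_2)$. The differential is the sum of the differentials of
$K(V_1)$ and $K(V_2)$ and of a term that lowers the exterior degree in the first factor.
We filter by this degree and apply the K\"unneth formula to the first page of the spectral sequence.
\end{dem}

\section{Three identities coming from the Jucys-Murphy elements}\label{identities}
In this section we show that the characters $[H^q]$ satisfy linear equations involving $B_0$ and $B_1$.

\medskip
We start with the fact that $z$ is the Laplacian of $K$. For the matching complex this can be found in
the paper \cite{DW} by Dong and Wachs. We repeat the calculation, since we need it for all weights in characteristic two.

\begin{lemma}\label{laplace}
We have $z_{H^q}=0$. In particular, $H^q$ is even.
\end{lemma}
\begin{dem}
The functor $K^q_n$ is a quotient of $V^{\otimes n}$, spanned by the elements
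\begin{equation}
y=(v_1v_2)\wedge\cdots\wedge(v_{2k-1}v_{2k})\otimes v_{2k+1}\cdots v_n,
\end{equation}
and $zy$ is the sum of the $\binom n2$ elements obtained by interchanging two of the $v_l$'s.
Let us refer to $\{1,2\},\ldots,\{2k-1,2k\}$ as the {\it pairs} and to the other $q$ indices as {\it free}.
Define $\theta:K^q_n\rightarrow K^{q-2}_n$ by summing over all ways of joining two free indices into a new pair.
Similarly, $d$ is the sum over all ways of freeing a pair. There are no signs in characteristic two.

\medskip
In $(d\theta+\theta d)y$, a term in which a pair is freed and a disjoint pair is created occurs twice, and so it cancels.
Creating and freeing the same pair, in either order, gives $(\binom q2+k)y$.
In the remaining terms one member of a pair is interchanged with a free index, and each such interchange occurs once.

\medskip
On the other hand, in $zy$ the interchanges of two free indices, or of the two members of a pair, also give $(\binom q2+k)y$.
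For distinct pairs $\{l_1,l_2\}$ and $\{l_3,l_4\}$, the transpositions $(l_1,l_3)$ and $(l_2,l_4)$ have the same effect on $y$,
and so these terms cancel. Hence $z=d\theta+\theta d$, and the Lemma follows via \eqref{zparity}.
\end{dem}

\medskip
Multiplication by $v\in V$ commutes with $d$, and so we get a morphism
\begin{equation}
\sigma:FH^q\rightarrow H^{q+1},\qquad y\otimes v\mapsto vy.
\end{equation}
We define the even functors
\begin{equation}
R^q:=\sigma(FH^{q-1})\subseteq H^q,\qquad Q^q:=H^q/R^q.
\end{equation}
Multiplication by a product $uv$ of two vectors is null-homotopic, a homotopy being the exterior product with $uv\in S^2V$.
Hence $\sigma$ vanishes on $FR^{q-1}$ and induces a surjection
\begin{equation}\label{surj}
(FQ^{q-1})^{\rm ev}\twoheadrightarrow R^q.
\end{equation}

\begin{Thm}\label{three}
For all $q$ the following identities hold in $\widehat\Lambda$
\begin{equation}\label{threeeq}
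B_1[H^q]=0,\qquad B_0[Q^q]=[R^{q+1}],\qquad B_0[R^{q+1}]=-[Q^q].
\end{equation}
\end{Thm}
\begin{dem}
In an element of $EK$ the variable $x$ occurs either in the symmetric or in the exterior factor.
This gives a short exact sequence of complexes
\begin{equation}
0\rightarrow K^{q-1}\stackrel{x}{\longrightarrow}EK^q\stackrel{\pi}{\longrightarrow}FK^q\rightarrow0,
\qquad \pi((xv)\wedge y):=y\otimes v,
\end{equation}
whose maps commute with multiplication by elements of $V$. For matching complexes it is due to Bouc, \cite{Bo}.
Since $d((xv)\wedge y)=xvy+(xv)\wedge dy$, the connecting homomorphism is $\sigma$, and we obtain the exact sequence
\begin{equation}\label{four}
0\rightarrow Q^{q-1}\stackrel{x}{\longrightarrow}EH^q\stackrel{\pi}{\longrightarrow}FH^q\stackrel{\sigma}{\longrightarrow}R^{q+1}\rightarrow0.
\end{equation}
The two outer terms are even. Taking the odd and the even part of \eqref{four} and using \eqref{EF}, we find that
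\begin{equation}\label{firsttwo}
B_1[H^q]=0,\qquad B_0[H^q]=[R^{q+1}]-[Q^{q-1}].
\end{equation}

\medskip
It remains to separate the second equation into its $R$-part and its $Q$-part. Put $M:=H^{q-1}$ and let $J\subseteq FM$
be the kernel of $\sigma$, so that $J=\pi(EM)$. By the definition of $R^q$ we have
\begin{equation}
ER^q=xM+V\cdot EM
\end{equation}
inside $EH^q$. Thus $ER^q$ contains the kernel of $\pi$, and $\pi(ER^q)$ is the subfunctor of $FR^q$ spanned by the elements
\begin{equation}\label{span}
\sum_l uy_l\otimes v_l\qquad\mbox{where}\quad u\in V\quad\mbox{and}\quad\sum_ly_l\otimes v_l\in J.
\end{equation}
Setting $Z:=FR^q/\pi(ER^q)$ we get the exact sequence
\begin{equation}\label{fourR}
0\rightarrow Q^{q-1}\rightarrow ER^q\rightarrow FR^q\rightarrow Z\rightarrow0.
\end{equation}

\medskip
We claim that $Z^{\rm ev}=0$. Let $\psi:F^2M\rightarrow Z$ be the surjection that sends $y\otimes u\otimes v$ to the class of
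$uy\otimes v$. It vanishes on $J\otimes V$ by the definition of $J$, and on $\tau(J\otimes V)$ by \eqref{span}.
By Lemma \ref{laplace} we have $\sigma z_{FM}=z_{H^q}\sigma=0$, and so the image of $X=z_{FM}\otimes1$ is contained in $J\otimes V$.
Therefore $\psi X=\psi\tau X=0$. Since also $z_M=0$, we conclude from \eqref{JM} that
\begin{equation}
z_Z\,\psi=\psi\,z_{F^2M}=\psi\tau,\qquad\mbox{and hence}\qquad z_Z^2\,\psi=\psi\tau^2=\psi.
\end{equation}
Thus $z_Z$ is invertible, and the claim follows from \eqref{zparity}.

\medskip
The even part of \eqref{fourR} now gives $B_0[R^q]=-[Q^{q-1}]$. Subtracting this from the second equation of \eqref{firsttwo}
we get $B_0[Q^q]=[R^{q+1}]$, and the Theorem is proved.
\end{dem}

\medskip
\noindent
{\bf Example}. We have $[Q^0]=1$ and $[R^1]=s_{(1)}$, and indeed $B_0 1=s_{(1)}$ and $B_0s_{(1)}=-1$.
Moreover, $H^1_3$ is the kernel of $S^2V\otimes V\rightarrow S^3V$ and has character $s_{(2,1)}$.
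The part of degree two of the identity $B_1[H^1]=0$ is then
\begin{equation}
U_1s_{(1)}=s_{(2)}+s_{(1,1)}=D_1s_{(2,1)}.
\end{equation}

\section{Positive symmetric functions and their levels}\label{levels}
In this section we dualize Theorem \ref{three}, in order to combine it with the nonnegativity of composition multiplicities.

\medskip
We say that $P\in\Lambda$ is {\it positive} if it belongs to a single block and $\langle P,[M]\rangle\ge0$ for all functors $M$.
By \eqref{blocks} the basis dual to the simple characters consists of positive elements, and so every block is spanned by positive elements.
If $M$ belongs to a single block, then $D_i[M]$ and $U_i[M]$ are the characters of block components of $EM$ and $FM$.
Taking adjoints, we see that $U_i$ and $D_i$ preserve positivity.

\medskip
We say that $P\in\Lambda$ has {\it level at most $r$} if it belongs to the subspace
\begin{equation}
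\Lambda^{\le r}:=\{P\in\Lambda\mid\langle P,[H^q]\rangle=0\mbox{ for all }q>r\}.
\end{equation}
Thus $\Lambda_{[c,w]}\subseteq\Lambda^{\le r}$ means that $H^q_{[c,w]}=0$ for all $q>r$.
A positive element of $\Lambda^{\le r}$ is orthogonal to the character of every subquotient of $H^q$, for $q>r$.

\medskip
The point of the next two Lemmas is that the level goes up by at most one, no matter how many nodes are added.

\begin{lemma}\label{stepU}
Let $i\in\{0,1\}$ and $t\ge0$. Suppose that $P$ is positive and that $D_i^uP\in\Lambda^{\le r}$ for $0\le u\le t$.
Then $U_i^tP\in\Lambda^{\le r+1-i}$.
\end{lemma}
\begin{dem}
We apply the PBW Theorem to the ordered basis $B_i,D_i,\eta_i$ of $\mathfrak{sl}_2$. Since $P$ is an eigenvector for $\eta_i$,
we get that $U_i^tP$ is a linear combination of elements $B_i^lP'$, where $P'=D_i^uP$ and $l+u\le t$.
Each $P'$ is a positive element of $\Lambda^{\le r}$, and
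\begin{equation}\label{adj}
\langle B_i^lP',[H^q]\rangle=(-1)^l\langle P',B_i^l[H^q]\rangle.
\end{equation}
If $i=1$ and $q>r$, then \eqref{adj} vanishes, by assumption if $l=0$ and by Theorem \ref{three} if $l>0$.
Suppose that $i=0$ and $q>r+1$. By Theorem \ref{three}, $B_0^l[H^q]$ belongs to the span of
$[Q^{q-1}]$, $[R^q]$, $[Q^q]$ and $[R^{q+1}]$. These are characters of subquotients of $H^{q-1}$, $H^q$ and $H^{q+1}$,
and $q-1>r$. Hence \eqref{adj} vanishes in this case as well.
\end{dem}

\medskip
The operators $U_0$ and $U_1$ do not generate all of $\Lambda$ from $1$, because of the simple functors without squarefree weights.
We therefore need a second way of adding nodes.

\begin{lemma}\label{steph}
Let $t\ge1$. Suppose that $P$ is positive and that $e_t^\perp P$ and $e_{t-1}^\perp P$ belong to $\Lambda^{\le r}$.
Then every block component of $h_tP$ belongs to $\Lambda^{\le r+1}$.
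\end{lemma}
\begin{dem}
The homology of $K(\Bbbk x)$ is $\Bbbk[x]/(x^2)$, that is $H^0(\Bbbk x)=\Bbbk$ and $H^1(\Bbbk x)=\Bbbk x$.
We apply Lemma \ref{split} to $V\oplus\Bbbk x$ and take the part of degree $t$ in $x$. This shows that
\begin{equation}
e_t[H^q]+e_{t-1}[H^{q-1}]-h_t^\perp[H^q]
\end{equation}
is the character of a functor. For $q>r+1$ and any $c,w$, the positivity of $P$ now gives
\begin{equation}
0\le\langle h_tP,[H^q_{[c,w]}]\rangle\le\langle P,h_t^\perp[H^q]\rangle
\le\langle e_t^\perp P,[H^q]\rangle+\langle e_{t-1}^\perp P,[H^{q-1}]\rangle=0,
\end{equation}
as required.
\end{dem}

\section{Blocks with a large staircase core}\label{large}
Our aim in this section is to show that $\Lambda(m,w)$ has level at most $\rho(m)$ when $m$ is large compared with $w$.
Throughout the section, $j\in\{0,1\}$ is congruent to $m$ and $i:=1-j$, as in Lemma \ref{fock}.
Thus the addable nodes of $\kappa_m$ have residue $j$ and the removable nodes have residue $i$. For $m\ge1$ we have
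\begin{equation}\label{rhostep}
\rho(m)=\rho(m-1)+1-i.
\end{equation}

\medskip
We first give a spanning set for $\Lambda(m,w)$. It comes from the familiar description of these blocks in terms of horizontal
and vertical dominoes, as used by James and Mathas in \cite{JM}. Let $\pr$ denote the orthogonal projection onto $\Lambda(m,w)$.

\begin{lemma}\label{spanning}
Let $w\ge1$ and $m\ge2w$. Then $\Lambda(m,w)$ is spanned by the elements
\begin{equation}
\pr(h_{2t}P)\qquad\mbox{and}\qquad U_i^tU_j^tP,
\end{equation}
where $1\le t\le w$ and $P$ runs over the positive elements of $\Lambda(m,w-t)$.
\end{lemma}
\begin{dem}
For partitions $\alpha$ and $\gamma$ with $|\alpha|+|\gamma|\le w$, let $\lambda(\alpha,\gamma)$ be obtained from $\kappa_m$
by adding $2\alpha_l$ nodes to the $l$'th row and $2\gamma_l$ nodes to the $l$'th column, for all $l$.
Since $m\ge2w$, the nodes of the first kind lie to the right of column $w$, whereas those of the second kind lie in the first $w$ columns.
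Hence the $\lambda(\alpha,\gamma)$'s are distinct partitions, with core $\kappa_m$ and weight $|\alpha|+|\gamma|$.
By counting, they are all the partitions with this core and of weight at most $w$. We identify $s_{\lambda(\alpha,\gamma)}$ with
$s_\alpha\otimes s_\gamma\in\Lambda\otimes\Lambda$.

\medskip
Let $\lambda=\lambda(\alpha,\gamma)$ have weight $w-t$ and let $\tilde\lambda=\lambda(\tilde\alpha,\tilde\gamma)$ have weight $w$.
Then $\lambda\subseteq\tilde\lambda$ if and only if $\alpha\subseteq\tilde\alpha$ and $\gamma\subseteq\tilde\gamma$, and we assume this.
The skew diagram $\tilde\lambda/\lambda$ is a horizontal strip if and only if $\tilde\gamma=\gamma$ and
$m-l+2\tilde\alpha_{l+1}\le m+1-l+2\alpha_l$ for all $l$. The last inequality is equivalent to $\tilde\alpha_{l+1}\le\alpha_l$.
By Pieri's rule, the map $P\mapsto\pr(h_{2t}P)$ is therefore multiplication by $h_t\otimes1$.

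\medskip
The coefficient of $s_{\tilde\lambda}$ in $U_i^tU_j^ts_\lambda/(t!)^2$ is $1$ if all the $j$-nodes of $\tilde\lambda/\lambda$
are addable nodes of $\lambda$, and otherwise it is $0$. Now $\tilde\lambda/\lambda$ consists of segments of even length at the ends of the first $w$
rows and columns, each with residues $j,i,j,i,\ldots$. The first node of each segment is addable, since the first $w$ rows of $\lambda$
have distinct lengths, and likewise the columns. So the condition is that no segment has more than two nodes, that is,
$\tilde\alpha/\alpha$ and $\tilde\gamma/\gamma$ are vertical strips.
Thus $U_i^tU_j^t/(t!)^2$ is multiplication by $\sum_ue_u\otimes e_{t-u}$.

\medskip
The elements $h_t\otimes1$ generate the algebra $\Lambda\otimes1$. Together with the elements $\sum_ue_u\otimes e_{t-u}$
they generate $1\otimes e_t$, by induction on $t$, and hence all of $\Lambda\otimes\Lambda$.
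Taking the part of degree $w$ we obtain the Lemma.
\end{dem}

\medskip
For example, $\Lambda(2,1)$ has basis $s_{(4,1)},s_{(2,1^3)}$, and the spanning elements are
\begin{equation}
\pr(h_2s_{(2,1)})=s_{(4,1)},\qquad U_1U_0s_{(2,1)}=s_{(4,1)}+s_{(2,1^3)}.
\end{equation}

\medskip
In order to apply Lemmas \ref{stepU} and \ref{steph} to the spanning elements, we must control the level of $P$
after some nodes have been removed. For this we fix $w\ge0$ and set
\begin{equation}
\NN^{-1}_w(m):=\bigoplus_{w'\le w}\Lambda(m,w').
\end{equation}
For $0\le b\le\infty$ we define
\begin{equation}
\NN^b_w(m):=\sum_\Omega\Omega\,\NN^{-1}_w(m),\qquad
\LL^b_w(m):=\sum_\Omega\Omega\,\NN^{-1}_w(m-1),
\end{equation}
the latter for $m\ge1$. In both sums $\Omega$ runs over the words with at most $b$ letters $D_j$ and any number of letters $D_i$,
where still $j\equiv m$. We need two auxiliary Lemmas on these spaces.

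\begin{lemma}\label{onestep}
Let $m\ge1$ and $0\le b\le\infty$. If $\LL^b_w(m)\subseteq\Lambda^{\le\rho(m-1)}$ then $\NN^b_w(m)\subseteq\Lambda^{\le\rho(m)}$.
\end{lemma}
\begin{dem}
The space $\LL^b_w(m)$ is stable under $D_i$ and is spanned by positive elements. Put $\MM^b:=\sum_{t\ge0}U_i^t\LL^b_w(m)$.
By Lemma \ref{stepU} and \eqref{rhostep} we have $\MM^b\subseteq\Lambda^{\le\rho(m)}$.

\medskip
If $P$ belongs to a single block, then by \eqref{comm} we have $D_jU_i^tP=U_i^tD_jP$, whereas $D_iU_i^tP-U_i^tD_iP$ is a multiple
of $U_i^{t-1}P$. Hence $D_j\MM^{b'}\subseteq\MM^{b'+1}$ and $D_i\MM^{b'}\subseteq\MM^{b'}$ for all $b'$.
By $b)$ of Lemma \ref{fock} we have $\NN^{-1}_w(m)\subseteq\MM^0$, and so $\NN^b_w(m)\subseteq\MM^b$.
\end{dem}

\begin{lemma}\label{near}
Suppose that $\NN^{-1}_w(m)\subseteq\Lambda^{\le\rho(m)}$ for all sufficiently large $m$.
Then for each finite $b$ we have $\NN^b_w(m)\subseteq\Lambda^{\le\rho(m)}$ for all sufficiently large $m$.
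\end{lemma}
\begin{dem}
By Lemma \ref{onestep} and induction on $b$, it is enough to show that
\begin{equation}\label{drop}
\LL^b_w(m)\subseteq\NN^{b-1}_w(m-1)\qquad\mbox{for } b\ge0 \mbox{ and } m>w.
\end{equation}
Let $\Omega$ be a word with at most $b$ letters $D_j$ and let $P\in\NN^{-1}_w(m-1)$.
Note that the roles of $i$ and $j$ are interchanged when $m$ is replaced by $m-1$.
If $\Omega$ has more letters $D_i$ than $D_j$, then $\Omega P=0$ by $a)$ of Lemma \ref{fock}.
If it has equally many, then $\Omega P\in\NN^{-1}_w(m-1)\subseteq\NN^{b-1}_w(m-1)$, by the same Lemma.
If it has fewer, then $b\ge1$ and $\Omega$ has at most $b-1$ letters $D_i$, and so $\Omega P\in\NN^{b-1}_w(m-1)$ by definition.
This shows \eqref{drop}.
\end{dem}

\medskip
We can now prove the main Theorem of this section.

\begin{Thm}\label{largecore}
For each $w\ge0$ we have $\Lambda(m,w)\subseteq\Lambda^{\le\rho(m)}$ for all sufficiently large $m$.
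In other words, if $|c|$ is sufficiently large in terms of $w$, then $H^q_{[c,w]}=0$ for all $q>|c|$.
\end{Thm}
\begin{dem}
We use induction on $w$. The space $\NN^\infty_0(0)$ is spanned by $1$, which has level at most $0$, and
$\LL^\infty_0(m)=\NN^\infty_0(m-1)$. So Lemma \ref{onestep} gives $\NN^\infty_0(m)\subseteq\Lambda^{\le\rho(m)}$ for all $m$.
This covers the case $w=0$.

\medskip
Let $w\ge1$ and write $r:=\rho(m)$. By the inductive hypothesis and Lemma \ref{near}, for all sufficiently large $m$ we have
$m\ge2w$ and
\begin{equation}\label{hyp}
\NN^{2w}_{w-1}(m)\subseteq\Lambda^{\le r}.
\end{equation}
Let $1\le t\le w$ and let $P\in\Lambda(m,w-t)$ be positive. By \eqref{hyp} and $c)$ of Lemma \ref{fock}, both
$e_{2t}^\perp P$ and $e_{2t-1}^\perp P$ have level at most $r$. Hence Lemma \ref{steph} gives
\begin{equation}\label{gen1}
\pr(h_{2t}P)\in\Lambda^{\le r+1}.
\end{equation}
By \eqref{hyp} we also have $D_j^{u'}D_i^uP\in\Lambda^{\le r}$ for $0\le u,u'\le t$. Applying Lemma \ref{stepU} to $D_i^uP$, we get
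\begin{equation}
D_i^uU_j^tP=U_j^tD_i^uP\in\Lambda^{\le r+1-j}\qquad\mbox{for }0\le u\le t.
\end{equation}
We then apply Lemma \ref{stepU} to $U_j^tP$. Since $i+j=1$, the result is
\begin{equation}\label{gen2}
U_i^tU_j^tP\in\Lambda^{\le r+1}.
\end{equation}
Combining \eqref{gen1}, \eqref{gen2} and Lemma \ref{spanning} we get $\Lambda(m,w)\subseteq\Lambda^{\le r+1}$.

\medskip
The last unit is removed by parity. By \eqref{cw}, the degree $n$ of the block $\Lambda(m,w)$ is congruent to $c$ modulo $2$,
and so to $r=|c|$. Hence $K^{r+1}_n=0$, and we conclude that $\Lambda(m,w)\subseteq\Lambda^{\le r}$.
\end{dem}

\section{General blocks}\label{general}
In this section we use the rotations \eqref{rotation} to pass from an arbitrary block to the blocks of the previous section.

\begin{lemma}\label{moves}
For all $q$, $c$ and $w$ we have
\begin{enumerate}[label=\alph*)]
\item $H^q_{[c,w]}\neq0$ if and only if $H^q_{[-c,w]}\neq0$.
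\item $Q^q_{[c,w]}\neq0$ if and only if $R^{q+1}_{[1-c,w]}\neq0$.
\item If $R^q_{[c,w]}\neq0$ then $R^q_{[2-c,\,w+2c-2]}\neq0$.
\end{enumerate}
\end{lemma}
\begin{dem}
An identity of Theorem \ref{three} involving $B_i$ holds separately on each $i$-string. Exponentiating, we get
\begin{equation}
\exp(\varphi B_1)[H^q]=[H^q],\qquad\exp(\varphi B_0)[Q^q]=\cos\varphi\,[Q^q]+\sin\varphi\,[R^{q+1}]
\end{equation}
for $\varphi\in\R$. Taking $\varphi=\pi/2$ and using \eqref{rotation} we obtain $a)$ and $b)$.

\medskip
Suppose that $R^q_{[c,w]}\neq0$. By \eqref{surj} and \eqref{EF}, $U_0[Q^{q-1}]$ has a nonzero component in $\Lambda_{[c,w]}$.
By \eqref{cw}, the block that $U_0$ maps to $\Lambda_{[c,w]}$ is $\Lambda_{[c-1,\,w+2c-2]}$.
Hence $Q^{q-1}_{[c-1,\,w+2c-2]}\neq0$, and $c)$ follows from $b)$.
\end{dem}

\begin{Thm}\label{threshold}
If $H^q_{[c,w]}\neq0$ then $q^2\le c^2+2w$. In particular, $H^q_n=0$ for $n<q^2$.
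\end{Thm}
\begin{dem}
Let us say that $(q,c,w)$ is {\it bad} if $H^q_{[c,w]}\neq0$ and $q^2>c^2+2w$. Note that this implies $q>|c|$.
Suppose that bad triples exist, and let $(q,c,w)$ be one for which $w$ is as small as possible.
By $a)$ of Lemma \ref{moves} we may assume that $c\le0$.

\medskip
We have $w+2c-2<w$ and
\begin{equation}
(2-c)^2+2(w+2c-2)=c^2+2w.
\end{equation}
So if $R^q_{[c,w]}$ were nonzero, $c)$ of Lemma \ref{moves} would give a bad triple of smaller weight.
Hence $R^q_{[c,w]}=0$ and $Q^q_{[c,w]}\neq0$. Using $b)$ and then $a)$ of the Lemma, we get $H^{q+1}_{[c-1,w]}\neq0$. Moreover
\begin{equation}
(q+1)^2-(c-1)^2=q^2-c^2+2(q-|c|)>2w,
\end{equation}
and so $(q+1,c-1,w)$ is again a bad triple of minimal weight, with $c-1\le0$.
Repeating the argument, we find that $H^{q+t}_{[c-t,w]}\neq0$ for all $t\ge0$. Since $q+t>|c-t|$, this contradicts
Theorem \ref{largecore} for large $t$.

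\medskip
The last statement follows, since $c^2+2w=n-c(c-1)\le n$ by \eqref{cw}.
\end{dem}

\section{General multidegrees and applications}\label{multi}
In this section we derive the criterion \eqref{criterion} and draw some consequences from it.
As in the introduction, $V$ has basis $x_1,\ldots,x_N$.

\medskip
The squares $x_1^2,\ldots,x_N^2$ form a regular sequence in $S(V)$. In characteristic two the quotient ring is $\Ex V$,
and the quotient of $S^2V$ by their span is $\Ex^2V$. Hence the projection of $K(V)$ onto the Koszul complex
\begin{equation}\label{exterior}
\overline K(V):=\Ex(\Ex^2V)\otimes\Ex V
\end{equation}
is a quasi-isomorphism. It preserves the weights and the degree $q$ in the second factor.

\begin{lemma}\label{duality}
Suppose that $H^q_{\ba}\neq0$, where $\ba\in\N^N$ has total degree $n$ and sorts to the partition $\mu$. Then
\begin{equation}
\mu\unlhd\mu',\qquad q\le N\qquad\mbox{and}\qquad q^2\le n\le q(2N-q).
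\end{equation}
\end{lemma}
\begin{dem}
The monomials of $\overline K(V)$ correspond to the symmetric $N\times N$ matrices with entries in $\{0,1\}$.
The weight is the vector of row sums and $q$ is the trace, and so $q\le N$.
In a matrix of weight $\ba$, any $t$ rows contain at most $\sum_l\min(a_l,t)=\mu'_1+\ldots+\mu'_t$ ones. Hence $\mu\unlhd\mu'$.

\medskip
The top monomial of the exterior algebra $\overline K(V)$ is the only one of weight $(N^N)$, and so it does not occur in any boundary.
Taking its coefficient in a product gives a perfect pairing on $\overline K(V)$, for which $d$ is selfadjoint since it is a derivation.
Therefore $H^q_n(V)$ is dual to $H^{N-q}_{N^2-n}(V)$. Applying Theorem \ref{threshold} to both spaces we get
$q^2\le n$ and $(N-q)^2\le N^2-n$, as claimed.
\end{dem}

\medskip
For the converse direction we need a combinatorial Lemma.

\begin{lemma}\label{construct}
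Let $q\ge0$ and suppose that $\ba$ satisfies \eqref{criterion}. Then there is a self-conjugate partition $\lambda$ of $n$
such that ${\rm rk}(\lambda)=q$ and $\mu\unlhd\lambda$.
\end{lemma}
\begin{dem}
Put $A_t:=\mu_1+\ldots+\mu_t$ and $A'_t:=\mu'_1+\ldots+\mu'_t$. Then $n-A'_u$ is the number of nodes of $\mu$ to the right of column $u$, and so
\begin{equation}\label{rect}
A_t\le tu+n-A'_u\qquad\mbox{for all }t,u\ge0.
\end{equation}
Let $g$ be the integer $(n-q^2)/2$. Since $\sum_l|a_l-q|=2(n-A'_q)-n+Nq$, the last condition of \eqref{criterion} says that
\begin{equation}\label{gbound}
n-A'_q\le g.
\end{equation}
In particular $g\ge0$. If $q=0$ it forces $n=0$ and we take $\lambda=\emptyset$. For $q\ge1$ we define
\begin{equation}
L_t:=\min(A'_t,\,g+tq),\qquad 0\le t\le q.
\end{equation}
This is a concave sequence of integers with $L_0=0$. By \eqref{gbound} we have $A'_q\ge n-g=g+q^2$, and so $L_q=g+q^2$.
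The differences $\lambda_t:=L_t-L_{t-1}$ therefore satisfy $\lambda_1\ge\ldots\ge\lambda_q\ge q$.
They are the first $q$ rows of a unique self-conjugate partition $\lambda$ with ${\rm rk}(\lambda)=q$, and $|\lambda|=q^2+2g=n$.

\medskip
For $t\le q$ we have $A_t\le A'_t$ since $\mu\unlhd\mu'$, and $A_t\le g+tq$ by \eqref{rect} and \eqref{gbound}. Hence $A_t\le L_t$.
For $t>q$ we put $u:=\lambda_t\le q$. The first $u$ columns of $\lambda$ contain $L_u$ nodes, and so
\begin{equation}
\lambda_1+\ldots+\lambda_t=tu+n-L_u\ge tu+n-A'_u\ge A_t
\end{equation}
by \eqref{rect}. Thus $\mu\unlhd\lambda$.
\end{dem}

\medskip
We are now ready for the main Theorem of the paper.

\begin{Thm}\label{main}
Let $q\ge0$ and let $\ba\in\N^N$ have total degree $n$ and sort to the partition $\mu$. The following statements are equivalent.
\begin{enumerate}[label=\alph*)]
\item $H^q_{\ba}\neq0$ in characteristic zero.
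\item $H^q_{\ba}\neq0$ in characteristic two.
\item $q\equiv n\pmod2$, $\mu\unlhd\mu'$ and $\sum_{l=1}^N|a_l-q|\le q(N-q)$.
\end{enumerate}
\end{Thm}
\begin{dem}
The weight $\ba$ occurs in $s_\lambda$ whenever $\mu\unlhd\lambda$. Hence $c)$ implies $a)$, by Lemma \ref{construct} and \eqref{charzero}.
Since $K$ comes from a complex of free abelian groups, $a)$ implies $b)$ by the universal coefficient theorem.

\medskip
Let us assume $b)$. The parity condition is clear and $\mu\unlhd\mu'$ by Lemma \ref{duality}.
Write $V=V_1\oplus V_2$, where $V_1$ is spanned by the $x_l$'s with $a_l>q$ and $V_2$ by the others.
Let $t:=\dim V_1$ and let $n_1$ and $n_2$ be the sums of the $a_l$'s belonging to $V_1$ and $V_2$.
By Lemma \ref{split} there are $u\ge0$ and $q_1+q_2=q$ such that
\begin{equation}
\Ex^u(V_1\otimes V_2)\otimes H^{q_1}_{n_1-u}(V_1)\otimes H^{q_2}_{n_2-u}(V_2)\neq0.
\end{equation}
Lemma \ref{duality}, applied to $V_1$ and $V_2$, gives $q_1\le t$, $n_1-u\le q_1(2t-q_1)$ and $n_2-u\ge q_2^2$. Hence
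\begin{equation}
n_1-n_2\le q_1(2t-q_1)-q_2^2=q(2t-q)-2q_2(t-q_1)\le q(2t-q),
\end{equation}
and we arrive at
\begin{equation}
\sum_{l=1}^N|a_l-q|=(n_1-tq)+((N-t)q-n_2)\le q(N-q).
\end{equation}
This shows $c)$ and finishes the proof.
\end{dem}

\medskip
Let us try the criterion on two multidegrees, both with $q=4$. For Andersen's $\ba=(2^7)$ the last inequality reads $14\le12$,
and so $H^4_{\ba}=0$ in characteristic two, unlike in characteristic five.
For $\ba=(5,1^{11})$ it reads $34\le32$, and so again $H^4_{\ba}=0$, although here the total degree $n=16$ is allowed by Theorem \ref{threshold}.

\medskip
Our first application is to the graded Betti numbers $\beta_{k,k+j}=\dim H^{2j}_{2k+2j}(V)$ of the second Veronese ring.
Recall that property $N_p$ means that $\beta_{k,k+j}=0$ for all $k\le p$ and $j\ge2$.

\begin{Cor}\label{betti}
In characteristic two, the quadratic Veronese embedding of ${\mathbb P}^{N-1}$ satisfies, for $j,k\ge0$,
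\begin{equation}
\beta_{k,k+j}\neq0\quad\Longleftrightarrow\quad j(2j-1)\le k\le j(2N-2j-1).
\end{equation}
In particular it has property $N_5$, and for $N\ge4$ it does not have property $N_6$.
For $k\le6$ the number $\beta_{k,k+1}$ is the same as in characteristic zero.
\end{Cor}
\begin{dem}
With $q=2j$ and $n=2k+q$, the inequalities are equivalent to $q^2\le n\le q(2N-q)$, and so they are necessary by Lemma \ref{duality}.
If they hold, we choose a partition of $(n-q^2)/2$ inside a $q\times(N-q)$ rectangle and attach it, and its conjugate, to a square of side $q$.
The result occurs in \eqref{charzero} and has at most $N$ rows, and so $\beta_{k,k+j}\neq0$ by Theorem \ref{main}.
Finally, for $n$ even and $0<n\le14$ the only homology of $K_n(V)$ is $H^2_n(V)$, in both characteristics.
Its dimension is then determined by the Euler characteristic.
\end{dem}

\medskip
For ${\mathbb P}^5$, for example, the rows $j=1,2,3$ of the Betti table occupy the columns $1\le k\le9$, $6\le k\le14$ and $k=15$.

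\medskip
We next consider the {\it bounded degree graph complex} $\Delta_{\ba}$. Its faces are the graphs on $\{1,\ldots,N\}$,
with loops allowed but without repeated edges or loops, in which the vertex $l$ has degree at most $a_l$. A loop contributes two to the degree.

\begin{Cor}\label{graphs}
For all $\ba$ and $t$ we have $\widetilde H_t(\Delta_{\ba};\F_2)=0$ if and only if $\widetilde H_t(\Delta_{\ba};\Q)=0$.
Consequently, if $\widetilde H_t(\Delta_{\ba};\Z)$ is finite, then its order is odd.
\end{Cor}
\begin{dem}
A monomial of weight $\ba$ in $K(V)$ is determined by its exterior factor, which is a face of $\Delta_{\ba}$.
This identifies $H^q_{\ba}$ with $\widetilde H_{k-1}(\Delta_{\ba};\Bbbk)$, where $n=2k+q$, as in \cite{RR}.
The first statement is then Theorem \ref{main}. The second follows since
$\widetilde H_t(\Delta_{\ba};\Z)\otimes\F_2$ embeds in $\widetilde H_t(\Delta_{\ba};\F_2)$.
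\end{dem}

\medskip
Finally, let ${\mathfrak n}=V^*\oplus\Ex^2V^*$ be the free two-step nilpotent Lie algebra on $N$ generators.

\begin{Cor}\label{lie}
For every $t$, the set of weights of the Lie algebra cohomology $H^t({\mathfrak n},\Bbbk)$ is the same in characteristic two as in characteristic zero.
\end{Cor}
\begin{dem}
In characteristic zero the character of $H^t({\mathfrak n},\Bbbk)$ is the sum of the $s_\lambda$'s with $\lambda=\lambda'$ and
$|\lambda|+{\rm rk}(\lambda)=2t$. This is a case of Kostant's Theorem, see \cite{Ko} and \cite{Si}.
In characteristic two the Chevalley-Eilenberg complex of $\mathfrak n$ is \eqref{exterior}, with cohomological degree $t=k+q=(n+q)/2$.
The Corollary now follows from \eqref{charzero} and Theorem \ref{main}.
\end{dem}

\medskip
\noindent
{\bf Remark}
The operators $U_i$ and $D_i$ and the combinatorics of $2$-cores make no reference to the ground field.
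What ties the argument to characteristic two is the block decomposition \eqref{blocks}, together with \eqref{zparity}.
They allow us to split the sequence \eqref{four} according to residues modulo $2$, and they make $U_i$ and $D_i$ preserve positivity.
In odd characteristic there is no such decomposition, and the examples of Bouc and Andersen show that
Theorem \ref{threshold} can then fail.

\end{document}
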